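\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Sass}{Sampling Assumptions}
\newtheorem*{Aass}{Asymptotic Assumptions}
\newtheorem*{Iass}{Identification Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\SCB}{SCB}

\title{Distribution-Free Inference for the Concurrent Effect\\ in Historical Functional Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the functional linear model with a concurrent and a historical effect, the concurrent coefficient is known to be identified under a mild condition, but inference for it has remained open. We first determine when it can be tested without restricting the historical coefficient. For Gaussian predictors there is a dichotomy. If the square roots of the local covariance eigenvalues are not summable, a single pair of curves determines the concurrent effect exactly. Otherwise there is an error distribution under which no test has power above its level, at any sample size.

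Given a bound on the norm of the historical coefficient, we construct a simultaneous confidence band that is valid in every finite sample, for arbitrary i.i.d.\ error curves independent of the predictor. The band shrinks if and only if the concurrent effect is identified. For every predictor distribution with bounded kurtosis, its width on a growing grid is asymptotically minimax, including the constant, even among procedures that know the errors to be Gaussian. If the bound is wrong, the band is still asymptotically valid. Its theory needs no condition on eigenvalue decay or spacing and no undersmoothing.
\end{abstract}

\section{Introduction}

When a response curve $Y$ and a predictor curve $X$ share a time axis, the predictor may act on the response immediately, through its accumulated past, or in both ways. Kneip, Liebl and Otto (2026) separate the two channels with the model
\begin{equation}\label{model}
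Y(t)=\alpha_0(t)+\alpha(t)X(t)+\int_0^t\beta(t,s)X(s)\,ds+\varepsilon(t),\qquad t\in[0,1],
\end{equation}
which adds a concurrent term to the historical model of Malfait and Ramsay (2003). They show that $\alpha(t)$ is identified if the covariance eigenfunctions of $X$ satisfy $\sum_k\psi_k(t)^2=\infty$, and they give consistent estimators.

The first question in an application is whether $\alpha$ differs from zero, and where. This question is left open. The limit theorem of Kneip et al.\ (2026) concerns the slope $\alpha^\star(t)$ of the regression of $Y(t)$ on $X(t)$ alone, which is contaminated by the historical effect. They call the hypothesis $\alpha\equiv0$ ``intrinsically untestable'', and they test it only after assuming that $\beta$ vanishes or that $\alpha^\star-\alpha$ lies in a band supplied by experts. The obstacle is that $X(t)$ is a mean-square limit of averages over the immediate past. Every concurrent effect can therefore be imitated arbitrarily well by a historical one, even in an identified model.

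We solve this inference problem in three steps. First, we decide when $\alpha(t)$ can be tested with no restriction on $\beta$. Let $\lambda_k(I)$ be the covariance eigenvalues of a Gaussian predictor restricted to an interval $I$. If $\sum_k\lambda_k(I)^{1/2}=\infty$ for all intervals around $t$, then one pair of curves reveals $\alpha(t)$ without error. If not, then no sample size gives nontrivial power against the least favorable error law (Theorem~\ref{thm:dich}).

Second, we show that a norm bound $M$ on $\beta(t,\cdot)$, however generous, removes the obstacle. We construct a simultaneous confidence band for $\alpha$, and for linear functionals of $\beta(t,\cdot)$, whose coverage is guaranteed at every sample size. The guarantee needs no moments of the errors and no assumption on their dependence over time (Theorem~\ref{thm:cover}).

Third, we show that this guarantee is asymptotically free. On a grid of $p\to\infty$ time points, with error variance at most $\sigma^2$, the half-width at $t$ is at most
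\[
(1+o_P(1))\,\omega_t\big(\sigma\sqrt{2\log p/n}\big),
\]
where $\omega_t$ is a modulus of continuity determined by $M$ and the covariance of $X$. No valid band does better, even if it knows $\sigma$, the law of $X$, and that the errors are Gaussian (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The width tends to zero exactly when $\alpha$ is identified. Moreover, the band remains asymptotically valid for fixed coefficients that violate the bound (Theorem~\ref{thm:wrong}).

Existing confidence statements for coefficients in functional linear regression are mostly asymptotic and rest on spectral assumptions; see Cardot, Mas and Sarda (2007), Shang and Cheng (2015), and Imaizumi and Kato (2019). Dette and Tang (2024) obtain asymptotic simultaneous regions for a slope surface under white-noise errors, a simultaneous diagonalization with polynomial eigenvalues, and additional smoothness of the slope. These models contain no point evaluation. Kneip, Po{\ss} and Sarda (2016) allow point evaluations, but their normal limit for the corresponding coefficients assumes that the integral effect is absent.

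Our band combines two existing ideas. One is bias-aware inference based on a modulus of continuity (Donoho, 1994a; Armstrong and Koles\'ar, 2018; Armstrong, Koles\'ar and Kwon, 2026). Its finite-sample guarantees concern Gaussian errors with known variance. The other is the cyclic permutation test of Lei and Bickel (2021). It allows arbitrary exchangeable errors, but it eliminates the nuisance exactly, so the number of nuisance regressors must be a small fraction of $n$; see also Guan (2024). We balance an infinite-dimensional nuisance approximately, over all cyclic shifts at once, and calibrate by a maximum statistic as in Westfall and Young (1993). The main new fact is that these additional balancing requirements cost nothing to first order, for every covariance of $X$. The connection between moduli and sharp sup-norm constants in Gaussian white noise is due to Donoho (1994b).

The dichotomy is related to the recovery of regression coefficients from quadratic covariation (Barndorff-Nielsen and Shephard, 2004). It is also related to work on a constant slope between random fields, whose estimability depends on their relative smoothness (Bolin and Wallin, 2024; Datta and Stein, 2025). Our criterion applies to an arbitrary continuous covariance, an unspecified error law, and an unknown integral operator.

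Section~\ref{sec:test} treats testability. Section~\ref{sec:band} constructs the band and gives its finite-sample guarantee. Section~\ref{sec:asy} contains the results on optimal width and on a misspecified bound, and Section~\ref{sec:concl} concludes. All proofs are in the Supplement.

\section{Testability of the Concurrent Effect}\label{sec:test}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2[0,1]$. Let $X^\mu=X-\E X$ and $\Delta=\{(t,s):0\le s\le t\le1\}$. The covariance kernel of $X$ is $\sigma_X$, and its covariance operator $\Gamma_X$ has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and eigenfunctions $\psi_k$. The following assumptions hold throughout.

\begin{Sass}\
\begin{enumerate}[label=\textbf{S.\arabic*}]
\item The pairs $(X_i,\varepsilon_i)$, $i=1,\dots,n$, are i.i.d.\ copies of $(X,\varepsilon)$, the error $\varepsilon$ is independent of $X$, and $Y_i$ is given by \eqref{model}.
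\item $X$ is jointly measurable with paths in $L^2[0,1]$, and its mean function and covariance kernel are continuous.
\end{enumerate}
\end{Sass}

In this section, the complete responses are observed as elements of $L^2[0,1]$. The parameter $\vartheta=(\alpha_0,\alpha,\beta)$ ranges over $L^2[0,1]\times C[0,1]\times L^2(\Delta)$, and the error is centered with $\E\|\varepsilon\|^2<\infty$. For a relatively open interval $I\subseteq[0,1]$, let $\lambda_k(I)$ be the eigenvalues of the covariance operator of $X|_I$ on $L^2(I)$, and put
\[
\Lambda(I)=\sum_{k}\lambda_k(I)^{1/2}.
\]
We call $t$ a \emph{rough point} if $\Lambda(I)=\infty$ for every such interval containing $t$.

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $t\in(0,1]$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is Gaussian and $t$ is rough, there is a measurable function $\widehat\alpha_t$, depending only on the law of $X$, such that $\widehat\alpha_t(X_1,Y_1)=\alpha(t)$ almost surely for every $\vartheta$ and every error law.
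\item If $t$ is not rough, then for every $\sigma>0$ there is a centered Gaussian error law with $\E\|\varepsilon\|^2\le\sigma^2$ and the following property. There are directions $\dot\vartheta_l=(\dot\alpha_{0,l},\phi,\dot\beta_l)$, $l\ge1$, with $\phi$ and $\dot\beta_l$ smooth and $\phi(t)=1$, such that the laws $P^n_\vartheta$ of the sample satisfy
\begin{equation}\label{tv}
d_{\mathrm{TV}}\big(P^n_\vartheta,P^n_{\vartheta+a\dot\vartheta_l}\big)\le 2^{-l}|a|\sqrt n/\sigma
\qquad\text{for all }\vartheta,a,n,l.
\end{equation}
In particular, for every $n$, every level-$\gamma$ test of $\alpha(t)=0$ has power at most $\gamma$ against every alternative.
\end{enumerate}
\end{theorem}

Fractional Brownian motion with Hurst index $\nu$ and Mat\'ern processes with smoothness $\nu$ have $\lambda_k(I)\asymp k^{-2\nu-1}$ (Bronski, 2003; Widom, 1963). For these processes, every point is rough if $\nu\le1/2$ and no point is rough if $\nu>1/2$. Kneip et al.\ (2026) observed that their rate bound for $\alpha(t)$ improves with roughness. Theorem~\ref{thm:dich} shows that there is in fact a phase transition, located at Brownian roughness.

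Part (b) also explains why the root-$n$ limit theorem for $\alpha^\star$ has no counterpart for $\alpha$. Take $a=x/\sqrt n$ with $x$ arbitrarily large, and then fix a large $l$. By \eqref{tv}, no estimator of $\alpha(t)$ is root-$n$ consistent uniformly on a neighborhood of any parameter, even if the neighborhood is defined by a norm involving many derivatives of $\alpha$ and $\beta$.

\begin{remark}\label{rem:global}
If $\Lambda([0,1])<\infty$, the proof of (b) works for any given continuous $\phi$. Hence, for each alternative $\alpha$, there is an error law under which no test of the global hypothesis $\alpha\equiv0$ has power above its level. Irregular errors are not needed for smooth predictors: if $X^\mu$ has paths in $W^{1,2}[0,1]$, the last assertion of (b) holds with Brownian errors.
\end{remark}

Inference for smooth predictors thus requires some restriction on $\beta$. We now show that a norm bound suffices.

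\section{Confidence Bands}\label{sec:band}

Let $\HH=W^{d,2}[0,1]$ for an integer $d\ge0$, with a Hilbert norm satisfying $\|b\|\le\|b\|_\HH$. The case $\HH=L^2[0,1]$ imposes no smoothness. Let $\beta_t\in\HH$ be a function that agrees with $\beta(t,\cdot)$ on $[0,t]$. Define $x_{i,t}\in\HH$ by
\[
\langle b,x_{i,t}\rangle_\HH=\int_0^t b(s)X_i(s)\,ds,\qquad b\in\HH .
\]
We consider a finite or countable family of targets
\[
\theta(u)=c_u\alpha(t_u)+\langle\ell_u,\beta_{t_u}\rangle_\HH,\qquad u\in U,
\]
with given $t_u\in[0,1]$, $c_u\in\mathbb R$ and $\ell_u\in\HH$. The data are the curves $X_i$ and the values $Y_i(t)$ for $t\in T=\{t_u:u\in U\}$. The main case is $U=T$ and $\theta(t)=\alpha(t)$. Integrals of $\beta(t,\cdot)$ over windows of the past are also covered, as are the values $\beta(t,s)$ if $d\ge1$. The user specifies $M>0$ with the intention that
\begin{equation}\label{bound}
\|\beta_t\|_\HH\le M\qquad\text{for all }t\in T.
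\end{equation}
The functions $\alpha_0$ and $\alpha$ are unrestricted.

Fix $\gamma\in(0,1)$ and an integer $m\ge1/\gamma$, and let $r=\lfloor\gamma m\rfloor$. After discarding at most $m-1$ curves, we have $n=mN$ for an integer $N$. Curve indices are read modulo $n$. For a target $u$ with $t=t_u$, call $w\in\mathbb R^n$ \emph{admissible} if
\begin{equation}\label{adm}
\sum_i w_i=0,\qquad \sum_i w_iX_i(t)=c_u,\qquad \sum_i w_iX_{i+jN}(t)=0\quad(1\le j<m).
\end{equation}
For $0\le j<m$, define
\[
S_j=\sum_i w_iY_{i+jN}(t),\qquad Z_j=\sum_i w_i\varepsilon_{i+jN}(t),\qquad
g_j=\sum_i w_ix_{i+jN,t}-\mathbf 1_{\{j=0\}}\ell_u .
\]
Inserting \eqref{model} gives
\begin{equation}\label{decomp}
S_j=\mathbf 1_{\{j=0\}}\theta(u)+\langle g_j,\beta_t\rangle_\HH+Z_j .
\end{equation}
Thus $S_0$ estimates the target, while $S_1,\dots,S_{m-1}$ estimate zero and serve as replicates of the noise in $S_0$. The imbalances $g_j$, which control the biases, are observable.

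With $\kappa_n=\sqrt n/\log n$, define the scale
\[
\varsigma(w)=\varsigma_0(w)+\kappa_n|w|_\infty,\qquad
\varsigma_0(w)=\Big(|w|_2^2+\sum_{j=1}^{m-1}\|g_j\|_\HH^2\Big)^{1/2}.
\]
The term $|w|_\infty$ spreads the weights over the sample, a device also used by Javanmard and Montanari (2014). For $q>0$, let $w_{u,q}$ be the solution of smallest Euclidean norm of the second-order cone program
\begin{equation}\label{prog}
\widehat\omega_{u,q}=\min_{w\text{ admissible}}\big\{M\|g_0\|_\HH+q\,\varsigma(w)\big\}.
\end{equation}
The weights depend only on the predictors. The number $q$ is a guess of the critical value, and we try all guesses in a finite set $\mathcal Q$. For finite $U$ we take
\begin{equation}\label{Qgrid}
\mathcal Q=\{e^{k/L}:k\in\mathbb Z,\ |k|\le L^2\},\qquad L=\lceil\log\log(|U|+2)\rceil .
\end{equation}
For infinite $U$, any finite set $\mathcal Q\subset(0,\infty)$ may be used.

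Let $\widehat Q$ be the $r$-th largest of the $m-1$ numbers
\[
Q_j=\sup_{u\in U,\,q\in\mathcal Q}\frac{|S_j(w_{u,q})|}{\varsigma(w_{u,q})},\qquad 1\le j<m .
\]
The simultaneous confidence band is
\begin{equation}\label{scb}
\SCB(u)=\bigcap_{q\in\mathcal Q}\Big[S_0(w_{u,q})\pm\big\{M\|g_0(w_{u,q})\|_\HH+(\widehat Q+M)\,\varsigma(w_{u,q})\big\}\Big].
\end{equation}
We use the conventions $0/0=0$ and $\infty\cdot0=0$. A target without admissible weights receives the interval $\mathbb R$ and is left out of the suprema.

\begin{theorem}[Finite-sample coverage]\label{thm:cover}
If \eqref{bound} holds, then for every $n=mN$ and every error law,
\[
P\big(\theta(u)\in\SCB(u)\text{ for all }u\in U\ \big|\ X_1,\dots,X_n\big)\ge1-\gamma\qquad\text{almost surely}.
\]
\end{theorem}

In particular, rejecting $\alpha\equiv0$ whenever the band excludes zero somewhere is a test of level $\gamma$. The time points at which zero is excluded carry familywise error control. If $T$ is dense and $\alpha$ is continuous, the band extends to all time points by taking limits. No Gaussian approximation, covariance estimate or quantile approximation is involved.

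\section{Asymptotic Results}\label{sec:asy}

We now study the width. The law of $X$ and the numbers $m$, $M$ and $\sigma$ are fixed. Unless stated otherwise, the targets, the coefficients and the error law may depend on $n$, so the results are uniform in these objects.

\begin{Aass}\
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item There is $C_X\ge1$ such that $\E\langle h,X^\mu\rangle^4\le C_X(\E\langle h,X^\mu\rangle^2)^2$ for all $h\in L^2[0,1]$.
\item $T$ lies in a fixed compact set $\mathcal T\subset(0,1]$ on which $\sigma_X(t,t)>0$, and $|U|$ grows at most polynomially in $n$.
\item $\E\varepsilon(t)=0$ and $\Var\varepsilon(t)\le\sigma^2$ for $t\in T$. For some $\varrho>2$ and $C<\infty$, $\E\max_{t\in T}|\varepsilon(t)|^\varrho=O((\log n)^C)$.
\end{enumerate}
\end{Aass}

Assumption A.1 is the usual kurtosis condition of functional linear regression. Assumption A.3 allows heavy tails and arbitrary dependence over time. Both follow from the asymptotic assumptions of Kneip et al.\ (2026), with $\varrho=3$. Nothing is assumed about the decay or spacing of the eigenvalues.

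The difficulty of a target is measured by
\[
V_t(a,b)=\Var\Big(aX(t)+\int_0^tb(s)X(s)\,ds\Big)
\]
and the modulus
\begin{equation}\label{modulus}
\omega_u(\delta)=\sup\big\{c_ua+\langle\ell_u,b\rangle_\HH:\ \|b\|_\HH\le M,\ V_{t_u}(a,b)\le\delta^2\big\}.
\end{equation}
We write $\omega_t$ when the target is $\alpha(t)$. Under A.2, the constraint set is convex, closed and bounded, so the supremum is attained. Rescaling $(a,b)$ shows that
\begin{equation}\label{scaling}
\omega_u(x\delta)\le x\,\omega_u(\delta)\qquad\text{for }x\ge1 .
\end{equation}
Put $\delta_n=\sigma\sqrt{2\log|U|/n}$, and let $|\cdot|$ also denote the length of an interval.

\begin{theorem}[Width]\label{thm:upper}
Let A.1--A.3 hold, and let $\max_{t\in T}\|\beta_t\|_\HH=O(1)$.
\begin{enumerate}[label=(\alph*)]
\item If $|U|\to\infty$, then for every $\eta>0$,
\[
P\big(|\SCB(u)|\le2(1+\eta)\,\omega_u(\delta_n)\text{ for all }u\in U\big)\to1 .
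\]
\item If $|U|$ is bounded, then $|\SCB(u)|=O_P(\omega_u(n^{-1/2}))$ for each target.
\end{enumerate}
\end{theorem}

The band uses neither $\sigma$ nor the law of $X$. The next theorem shows that knowing both, together with normality of the errors, does not help. Call a family of intervals $(J(u))_{u\in U}$ \emph{honest} for a given error law if it covers all targets simultaneously with probability at least $1-\gamma$ whenever \eqref{bound} holds. Such a family may depend on the laws of $X$ and $\varepsilon$.

\begin{theorem}[Optimality]\label{thm:lower}
Let A.1 and A.2 hold. Suppose that $U$ contains exactly one target for each of the $p$ points of $T$.
\begin{enumerate}[label=(\alph*)]
\item Let the errors $\varepsilon(t)$, $t\in T$, be independent $N(0,\sigma^2)$, and let $p\to\infty$. For every sequence of honest families and every $\eta\in(0,1)$,
\[
\liminf_{n\to\infty}\ \sup_{\vartheta}\ P_\vartheta\big(|J(u)|\ge2(1-\eta)\,\omega_u(\delta_n)\text{ for at least }(1-\eta)p\text{ targets}\big)\ge1-\gamma ,
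\]
where the supremum is over the parameters satisfying \eqref{bound}.
\item If $X^\mu$ has paths in $W^{1,2}[0,1]$, the conclusion of (a) holds even if the complete curves $Y_i$ are observed and $\alpha$ and $t\mapsto\beta_t$ are known to be continuous. The error is then a suitable continuous Gaussian process, depending on $n$, with pointwise variance at most $\sigma^2$.
\item For the errors in (a) and all $n$, $p$, $u$ and $x>0$, every honest family satisfies
$P_{\vartheta=0}\big(|J(u)|\ge\omega_u(x\sigma/\sqrt n)\big)\ge1-2\gamma-x/2$.
\end{enumerate}
\end{theorem}

The errors in Theorem~\ref{thm:lower} satisfy A.3. Hence $\omega_t(\delta_n)$ is the asymptotic minimax half-width for $\alpha(t)$, with constant one, for each law of $X$ separately. Part (b) shows that, for smooth predictors, the lower bound is not an artifact of observing the response on a grid.

To see when the width tends to zero, we use the following condition.

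\begin{Iass}\
\begin{enumerate}[label=\textbf{I}]
\item For each $t\in\mathcal T$, there is no $b\in\HH$ with $X^\mu(t)=\int_0^tb(s)X^\mu(s)\,ds$ almost surely.
\end{enumerate}
\end{Iass}

This is the bare requirement that $\alpha(t)$ be identified from the law of $(X,Y(t))$. It follows from the condition $\sum_k\psi_k(t)^2=\infty$ of Kneip et al.\ (2026), because $X^\mu(t)=\langle h,X^\mu\rangle$ forces $\psi_k(t)=\langle h,\psi_k\rangle$ whenever $\lambda_k>0$.

\begin{corollary}[Inference is equivalent to identification]\label{cor}
Consider the targets $\alpha(t)$, $t\in T$, under the assumptions of Theorem~\ref{thm:upper}. If Assumption~I holds, then $\max_{t\in T}|\SCB(t)|\to0$ in probability. If it fails at some $t\in T$, there is $c>0$ such that, for every $n$ and every error law, every honest interval for $\alpha(t)$ has length at least $c$ with probability at least $1-2\gamma$ under some parameter satisfying \eqref{bound}.
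\end{corollary}

On grids that become dense in $\mathcal T$, the test of $\alpha\equiv0$ therefore has level $\gamma$ for all $n$ and, under Assumption~I, is consistent against every continuous $\alpha$ that does not vanish on $\mathcal T$.

\begin{remark}[Explicit widths]\label{rem:ex}
For every $K$ with $\lambda_K>0$,
\begin{equation}\label{spec}
\omega_t(\delta)\le\frac{M+\delta\lambda_K^{-1/2}}{\big(\sum_{k\le K}\psi_k(t)^2\big)^{1/2}} .
\end{equation}
Kneip et al.\ (2026) assume that $\lambda_k\gtrsim k^{-\tau}$ and $\sum_{k\le K}\psi_k(t)^2\gtrsim K$. Then the pointwise interval has length $O_P(n^{-1/(2\tau)})$. This is of smaller order than their error bound $n^{-\varphi/(2\tau)}$, where $\varphi<1$.

For standard Brownian motion and $\HH=L^2[0,1]$, we have $2M\delta\le\omega_t(\delta)^2\le2M\delta+\delta^2/t$. The minimax half-width on a grid is thus asymptotically $(2M\sigma)^{1/2}(2\log p/n)^{1/4}$. This is compatible with Theorem~\ref{thm:dich}(a), which needs arbitrarily fine resolution and is not uniform over continuous $\alpha$.
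\end{remark}

Finally, one may worry that $M$ has been chosen too small. In large samples this does no harm.

\begin{theorem}[Misspecified bound]\label{thm:wrong}
Let A.1, A.2 and I hold. Let $t\mapsto\beta_t$ be a fixed continuous map from $\mathcal T$ to $\HH$, normalized so that $\langle\beta_t,b\rangle_\HH=0$ whenever $V_t(0,b)=0$. Then for every $M>0$, whether or not \eqref{bound} holds, there are $c>0$ and $n_0$ such that
\[
P\big(\theta(u)\in\SCB(u)\text{ for all }u\in U\big)\ge1-\gamma-e^{-cn}
\]
for all $n\ge n_0$ and all error laws.
\end{theorem}

For $\HH=L^2[0,1]$, the conditions on $\beta$ hold if $\beta\in C(\Delta)$ and its sections, extended by zero, lie in $\operatorname{Ker}(\Gamma_X)^\perp$. Both are assumed by Kneip et al.\ (2026). Under their assumptions, the band with an arbitrary $M$ is therefore asymptotically valid and has the width given in Theorem~\ref{thm:upper}. The reason is that the optimal weights place their imbalance in directions along which $X$ has little variance. A fixed $\beta$ is asymptotically orthogonal to these directions. The threshold $n_0$ depends on $\beta$, as it must in view of Theorem~\ref{thm:lower}.

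\section{Conclusion}\label{sec:concl}

The concurrent effect in model \eqref{model} is testable in a precise sense. Without restrictions on the historical effect, a Gaussian predictor either reveals it from one pair of curves or allows no nontrivial test, and the sums $\sum_k\lambda_k(I)^{1/2}$ decide which. With a norm bound, identification alone yields a shrinking band that is valid in finite samples and asymptotically minimax in width.

Several limitations remain. The errors must be independent of the predictors, and the predictor curves are treated as fully observed. The exact recovery in Theorem~\ref{thm:dich}(a) uses the law of $X$. Our width results concern finite grids and the least favorable dependence of the errors, so known smoothness of the coefficients or errors in $t$ may permit shorter bands. The sharp constant is approached only at a logarithmic speed, and we have not studied the band numerically.

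\clearpage
\part*{Supplement}
\appendix

\section{Proofs for Section 2 -- Testability}

In this section, $(\lambda_k,\psi_k)$ denote the positive eigenvalues and the eigenfunctions of the covariance operator of $X|_I$, with $\psi_k$ extended by zero. The scores $\xi_k=\lambda_k^{-1/2}\langle X^\mu,\psi_k\rangle$ are centered and orthonormal, and $X^\mu=\sum_k\lambda_k^{1/2}\xi_k\psi_k$ on $I$.

\subsection{Proof of Theorem~\ref{thm:dich}(a)}

For an interval $I\ni t$ and an integer $K$, put
\[
\Xi=\sum_{k\le K}\xi_k\psi_k,\qquad \Lambda_K=\sum_{k\le K}\lambda_k^{1/2},\qquad A_{I,K}=\langle Y,\Xi\rangle/\Lambda_K .
\]
Then $\E\langle f,\Xi\rangle^2\le\|f\|^2$ for every deterministic $f$. Write $Y=\alpha X^\mu+BX^\mu+e$, where $B$ is the Volterra operator with kernel $\beta$ and $e=\varepsilon+\E Y$ is independent of $X$. We treat the three terms separately.

By independence, $\E|\langle e,\Xi\rangle|\le(\E\|e\|^2)^{1/2}$. Next, for an orthonormal basis $(v_l)$ of $L^2[0,1]$, the Cauchy--Schwarz inequality gives
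\[
\E|\langle BX^\mu,\Xi\rangle|\le\Big(\sum_l\E\langle X^\mu,v_l\rangle^2\Big)^{1/2}\Big(\sum_l\E\langle Bv_l,\Xi\rangle^2\Big)^{1/2}
\le(\E\|X^\mu\|^2)^{1/2}\|\beta\|_{L^2(\Delta)} .
\]
Finally,
\[
\langle\alpha X^\mu,\Xi\rangle=\sum_{k\le K}\sum_l\lambda_l^{1/2}\langle\alpha\psi_l,\psi_k\rangle\,\xi_k\xi_l
\]
is a quadratic form in independent standard normal variables. Its variance is at most twice the sum of its squared coefficients, hence at most $2\|\alpha\|_\infty^2\E\|X^\mu\|^2$. Its mean is $\Lambda_K\bar\alpha_{I,K}$, where
\[
\bar\alpha_{I,K}=\Lambda_K^{-1}\sum_{k\le K}\lambda_k^{1/2}\int_I\alpha\,\psi_k^2
\]
is a weighted average of $\alpha$ over $I$.

Therefore $\E|A_{I,K}-\bar\alpha_{I,K}|\le C/\Lambda_K$, with $C$ independent of $I$ and $K$. Choose intervals $I_l$ shrinking to $t$. Since $t$ is rough, there are $K_l$ such that $\Lambda_{K_l}\ge2^l$ on $I_l$. The expected errors are summable, so $A_{I_l,K_l}-\bar\alpha_{I_l,K_l}\to0$ almost surely. By continuity, $\bar\alpha_{I_l,K_l}\to\alpha(t)$. Take $\widehat\alpha_t=\limsup_lA_{I_l,K_l}$. \hfill$\square$

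\subsection{Proof of Theorem~\ref{thm:dich}(b) and Remark~\ref{rem:global}}

Choose $I\ni t$ with $\Lambda(I)<\infty$, and a smooth $\phi$ with compact support in $I$ and $\phi(t)=1$. Let $\chi$ be a smooth probability density supported in $[0,1]$, and define
\[
(D_hf)(y)=\phi(y)\Big\{f(y)-\int_0^yh^{-1}\chi\big((y-s)/h\big)f(s)\,ds\Big\}.
\]
The operators $D_h$ on $L^2[0,1]$ have norm at most $2\|\phi\|_\infty$ and converge strongly to zero as $h\to0$. For small $h$, $D_hf$ depends only on $f|_I$. Since $\Lambda(I)<\infty$, dominated convergence gives $\sum_k\lambda_k^{1/2}\|D_h\psi_k\|\to0$. Choose small $h_l$, $l\ge1$, such that $v_{lk}=D_{h_l}\psi_k$ satisfies
\[
\rho_l:=\sum_k\lambda_k^{1/2}\|v_{lk}\|\le4^{-l}.
\]
Let $\dot\beta_l(y,s)=-\phi(y)h_l^{-1}\chi((y-s)/h_l)$ and $\dot\alpha_{0,l}=-D_{h_l}\E X$. Replacing $\vartheta$ by $\vartheta+a\dot\vartheta_l$ adds
\[
aD_{h_l}X^\mu=a\sum_k\lambda_k^{1/2}\xi_kv_{lk}
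\]
to the response. With independent standard normal $G_{lk}$, and omitting terms with $v_{lk}=0$, define
\[
\varepsilon=\sigma\sum_{l,k}\tau_{lk}G_{lk}\frac{v_{lk}}{\|v_{lk}\|},\qquad \tau_{lk}^2=2^l\lambda_k^{1/2}\|v_{lk}\| .
\]
Then $\E\|\varepsilon\|^2=\sigma^2\sum_l2^l\rho_l\le\sigma^2$.

Given $X$, adding $aD_{h_l}X^\mu$ to $\varepsilon$ amounts to shifting each $G_{lk}$, for this $l$, by $a\lambda_k^{1/2}\xi_k\|v_{lk}\|/(\sigma\tau_{lk})$. By the data processing inequality, the Kullback--Leibler divergence between the two laws of the sample is at most
\[
\frac{na^2}{2\sigma^2}\sum_k\frac{\lambda_k\|v_{lk}\|^2}{\tau_{lk}^2}=\frac{na^2}{2\sigma^2}\,2^{-l}\rho_l\le\frac{na^2}{2\sigma^2}\,8^{-l}.
\]
Pinsker's inequality gives \eqref{tv}. For any alternative $\vartheta$, the parameters $\vartheta-\alpha(t)\dot\vartheta_l$ satisfy the null hypothesis, and their laws converge to $P^n_\vartheta$ in total variation as $l\to\infty$. This proves (b).

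If $\Lambda([0,1])<\infty$, take $I=[0,1]$. The argument then needs only that $\phi$ is continuous, and $\phi=\alpha$ with $a=-1$ gives the first claim of Remark~\ref{rem:global}. If $X^\mu$ has paths in $W^{1,2}$, choose a smooth $\phi$ that vanishes near $0$ and has $\phi(t)=1$. Then $D_hX^\mu$ vanishes at $0$ and tends to zero in $W^{1,2}$ almost surely. For Brownian errors, the Cameron--Martin theorem shows that the conditional total variation distance given the predictors tends to zero. Dominated convergence completes the proof. \hfill$\square$

\section{Proofs for Section 3 -- Confidence Bands}

\subsection{Proof of Theorem~\ref{thm:cover}}

Condition on the predictors, so that all weights are fixed. We use \eqref{bound} only through the inequalities
\begin{equation}\label{bias}
|\langle g_0,\beta_t\rangle_\HH|\le M\|g_0\|_\HH,\qquad |\langle g_j,\beta_t\rangle_\HH|\le M\varsigma(w)\quad(1\le j<m),
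\end{equation}
for all $w=w_{u,q}$ and $t=t_u$. They hold because $\|g_j\|_\HH\le\varsigma(w)$ for $j\ge1$. Put
\[
R_j=\sup_{u,q}\frac{|Z_j(w_{u,q})|}{\varsigma(w_{u,q})}\in[0,\infty],\qquad 0\le j<m .
\]
Replacing $(\varepsilon_i)$ by $(\varepsilon_{i+N})$ does not change the conditional law of the errors, and it shifts $(R_0,\dots,R_{m-1})$ cyclically.

Let $\mathcal E_l$ be the event that fewer than $r$ indices $j\ne l$ satisfy $R_j\ge R_l$. By cyclic invariance, the events $\mathcal E_0,\dots,\mathcal E_{m-1}$ have equal probability. At most $r$ of them occur at once: among any $r+1$ indices, one with the smallest $R_l$ has $r$ others at least as large. Hence $P(\mathcal E_0)\le r/m\le\gamma$.

By \eqref{decomp} and \eqref{bias}, $R_j\le Q_j+M$ for $j\ge1$. Outside $\mathcal E_0$, at least $r$ of the numbers $Q_j+M$ are therefore at least $R_0$, so $R_0\le\widehat Q+M$. Using \eqref{decomp} and \eqref{bias} once more, we obtain, for all $u$ and $q$,
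\[
|S_0-\theta(u)|\le M\|g_0\|_\HH+|Z_0|\le M\|g_0\|_\HH+(\widehat Q+M)\,\varsigma(w_{u,q}).
\]
This is the assertion. \hfill$\square$

\section{Proofs for Section 4 -- Asymptotic Results}

\subsection{Auxiliary lemmas}

For a time point $t$, numbers $c,a_0,\dots,a_{m-1}$ and functions $b_0,\dots,b_{m-1}\in\HH$, define $F\in\mathbb R^n$ by
\begin{equation}\label{Fdef}
F_i=c+\sum_{j=0}^{m-1}\big\{a_jX_{i+jN}(t)+\langle b_j,x_{i+jN,t}\rangle_\HH\big\}.
\end{equation}
The first lemma expresses the value of \eqref{prog} through a vector of this form that is small.

\begin{lemma}\label{lem:dual}
Suppose that admissible weights exist for $u$, and let $t=t_u$ and $w=w_{u,q}$. Then there are coefficients in \eqref{Fdef} and a decomposition $F=e+e'$ such that
\begin{gather}
\|b_0\|_\HH\le M,\qquad |e|_2^2+\sum_{j\ge1}\|b_j\|_\HH^2\le q^2,\qquad |e'|_1\le q\kappa_n,\label{d1}\\
\widehat\omega_{u,q}=c_ua_0+\langle\ell_u,b_0\rangle_\HH,\label{d2}\\
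Mg_0=-\|g_0\|_\HH\,b_0,\qquad qg_j=-\varsigma_0(w)\,b_j\quad(j\ge1).\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
The objective in \eqref{prog} is a sum of three norms composed with affine maps. It is convex, continuous and coercive, so a minimizer exists. At a minimizer, some subgradient lies in the span of the constraint vectors in \eqref{adm}.

By the sum and chain rules, this subgradient is built from three pieces: a subgradient $-b_0$ of $M\|\cdot\|_\HH$ at $g_0$; a subgradient $(e,-b_1,\dots,-b_{m-1})$ of $q$ times the Hilbert norm at $(w,g_1,\dots,g_{m-1})$; and a subgradient $e'$ of $q\kappa_n|\cdot|_\infty$ at $w$. The description of subgradients of a norm gives \eqref{d1}, \eqref{d3}, and
\begin{equation}\label{slack}
(e+e')^\top w-\sum_{j\ge0}\langle b_j,g_j\rangle_\HH=M\|g_0\|_\HH+q\,\varsigma(w)=\widehat\omega_{u,q}.
\end{equation}
With Lagrange multipliers $c,a_0,\dots,a_{m-1}$, the optimality condition reads
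\[
e_i+e_i'-\sum_{j\ge0}\langle b_j,x_{i+jN,t}\rangle_\HH=c+\sum_{j\ge0}a_jX_{i+jN}(t),
\]
which is $F=e+e'$. Multiply by $w_i$, sum over $i$, and use \eqref{adm}. This gives
\[
(e+e')^\top w=c_ua_0+\langle\ell_u,b_0\rangle_\HH+\sum_{j\ge0}\langle b_j,g_j\rangle_\HH ,
\]
and \eqref{slack} yields \eqref{d2}.
\end{proof}

The second lemma shows that the shifted copies of the design cannot cancel the original one. Its proof uses truncation, as is customary for lower bounds on random quadratic forms (Mendelson, 2015; Oliveira, 2016).

\begin{lemma}\label{lem:iso}
Let A.1 hold and let $\eta\in(0,1)$. There are $c_\eta,C_\eta>0$ and $n_\eta$, not depending on $t$, such that the following holds for $n\ge n_\eta$ with probability at least $1-me^{-c_\eta n}$. For all coefficients in \eqref{Fdef} and all decompositions $F=e+e'$,
\begin{equation}\label{iso}
(1-\eta)\,n\sum_{j\ge0}V_t(a_j,b_j)\le|e|_2^2+\eta\sum_{j\ge0}\|b_j\|_\HH^2+C_\eta\frac{|e'|_1^2}{n}.
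\end{equation}
\end{lemma}

\begin{proof}
Write $F_i=f(\zeta_i)$, where $\zeta_i=(X_{i+jN})_{0\le j<m}$. Within each of the $m$ blocks $\{lN+1,\dots,(l+1)N\}$, the $\zeta_i$ are i.i.d., and each consists of $m$ independent copies of $X$. Hence
\[
\E f^2=(\E f)^2+\sum_jV_t(a_j,b_j).
\]
By S.2, $X^\mu(t)$ is a mean-square limit of variables $\langle h,X^\mu\rangle$. By Fatou's lemma, the inequality in A.1 therefore extends to $aX^\mu(t)+\int_0^tbX^\mu$. Minkowski's inequality then gives $\E f^4\le C'(\E f^2)^2$ with $C'=C_X(m+1)^2$. Define
\[
[f]^2=\E f^2+n^{-1}\sum_j\|b_j\|_\HH^2,
\]
and let $\mathcal F$ be the class of functions given by coefficients with $[f]\le1$.

\emph{Step 1: complexity.} Let $K=\lfloor\sqrt n\rfloor$. Split $f\in\mathcal F$ as $f'+f''$, where $f''$ is the contribution to the integral terms of the parts of the $m$ centered curves orthogonal to $\psi_1,\dots,\psi_K$. Since $\sum_j\|b_j\|^2\le n$, we have $\E f''^2\le n\lambda_{K+1}$. Thus $f'$ has $L^2(P)$-norm at most $1+(n\lambda_{K+1})^{1/2}$. It lies in a fixed linear space of dimension at most $D=1+m(K+1)$.

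Let $\epsilon_i$ be independent random signs. Apply the Cauchy--Schwarz inequality in an orthonormal basis of that space for $f'$, and in $L^2[0,1]^m$ for $f''$. This gives
\[
\mathcal R_n:=\E\sup_{f\in\mathcal F}\Big|\frac1N\sum_{i=1}^N\epsilon_if(\zeta_i)\Big|
\le\Big(\frac DN\Big)^{1/2}+(mD\lambda_{K+1})^{1/2}+m\Big(\sum_{k>K}\lambda_k\Big)^{1/2}.
\]
The eigenvalues are nonincreasing and summable, so $K\lambda_K\to0$. Hence $\mathcal R_n\to0$, uniformly in $t$.

\emph{Step 2: truncation.} Let $A^2=6C'/\eta$ and $\Phi(x)=\min(x^2,A^2)$. The function $\Phi$ is $2A$-Lipschitz, and $\E f^2-\E\Phi(f)\le\E f^4/A^2\le\eta/6$ on $\mathcal F$. By symmetrization and contraction (Boucheron, Lugosi and Massart, 2013, Chapter 11), the variable
\[
\sup_{f\in\mathcal F}\Big\{\E\Phi(f)-\frac1N\sum_{i=1}^N\Phi(f(\zeta_i))\Big\}
\]
has expectation at most $8A\mathcal R_n$, which is at most $\eta/6$ for large $n$. By the bounded differences inequality, it exceeds its expectation by more than $\eta/6$ with probability at most $\exp(-N\eta^2/(18A^4))$. The same holds for every block. So, with the stated probability,
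\[
\frac1n\sum_{i=1}^n\Phi(f(\zeta_i))\ge\E f^2-\frac\eta2\qquad\text{for all }f\in\mathcal F.
\]

\emph{Step 3: homogeneity.} If $[f]=0$, then \eqref{iso} is trivial. Otherwise apply the last display to $f/[f]$, and use $\Phi(x+y)\le x^2+2A|y|$. We obtain
\[
\E f^2-\frac\eta2[f]^2\le\frac{|e|_2^2}n+\frac{2A[f]\,|e'|_1}n\le\frac{|e|_2^2}n+\frac\eta2[f]^2+\frac{2A^2|e'|_1^2}{\eta n^2}.
\]
Multiplying by $n$ and rearranging gives \eqref{iso} with $C_\eta=2A^2/\eta$.
\end{proof}

Let $\Omega_n$ be the event that \eqref{iso} holds for all $t\in T$. It depends only on the predictors, and under A.2 we have $P(\Omega_n^c)\le e^{-cn}$ for some $c>0$ and all large $n$.

On $\Omega_n$, the constraint vectors in \eqref{adm} are linearly independent. Indeed, if $F=0$ and all $b_j=0$, then \eqref{iso} gives $a_j^2\sigma_X(t,t)=0$ for all $j$, and then $c=0$. So admissible weights exist for every target. Inserting \eqref{d1} into \eqref{iso} shows that the coefficients from Lemma~\ref{lem:dual} satisfy, for all $u$ and $q$,
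\begin{equation}\label{key}
\sum_{j\ge0}V_{t_u}(a_j,b_j)\le\bar\delta(q)^2:=\frac{q^2\big(1+C_\eta/(\log n)^2\big)+\eta M^2}{(1-\eta)\,n}.
\end{equation}
In particular, \eqref{d2} and the definition \eqref{modulus} give
\begin{equation}\label{key2}
\widehat\omega_{u,q}\le\omega_u(\bar\delta(q))\qquad\text{on }\Omega_n .
\end{equation}

\begin{lemma}\label{lem:compact}
Let Assumption I hold, and let $t\mapsto\beta_t$ be as in Theorem~\ref{thm:wrong}. For every $\eta>0$ there is $C<\infty$ such that, for all $t\in\mathcal T$, $a\in\mathbb R$ and $b\in\HH$,
\[
|a|+|\langle\beta_t,b\rangle_\HH|\le\eta\|b\|_\HH+C\,V_t(a,b)^{1/2}.
\]
\end{lemma}

\begin{proof}
Otherwise there are $(t_l,a_l,b_l)$ violating the inequality with $C=l$, normalized by $|a_l|+\|b_l\|_\HH=1$. The left side is bounded, so $V_{t_l}(a_l,b_l)\to0$. Along a subsequence, $t_l\to t$, $a_l\to a$, and $b_l\to b$ weakly in $\HH$. Then $b_l\mathbf 1_{[0,t_l]}\to b\mathbf 1_{[0,t]}$ weakly in $L^2[0,1]$. Since $\Gamma_X$ is compact and $X$ is mean-square continuous, $V_t(a,b)=0$.

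Assumption~I forces $a=0$, and the normalization of $\beta_t$ gives $\langle\beta_t,b\rangle_\HH=0$. Because $\beta_{t_l}\to\beta_t$ in norm, the left side tends to zero. But it exceeds $\eta\|b_l\|_\HH$, which tends to $\eta$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $R_j$ be as in the proof of Theorem~\ref{thm:cover}. By \eqref{decomp}, $\widehat Q\le\max_jR_j+O(1)$. By \eqref{prog}, \eqref{scb} and \eqref{key2}, on $\Omega_n$ we have, for all $u\in U$ and $q\in\mathcal Q$,
\begin{equation}\label{len}
\tfrac12|\SCB(u)|\le\max\Big\{1,\frac{\max_jR_j+O(1)}q\Big\}\,\omega_u(\bar\delta(q)).
\end{equation}

If $|U|$ is bounded, so is $|\mathcal Q|$. Given the predictors, $Z_j(w)$ has mean zero and variance at most $\sigma^2\varsigma(w)^2$. Hence $\max_jR_j=O_P(1)$. Taking $q=1$ in \eqref{len} and using \eqref{scaling} proves (b).

Now let $|U|\to\infty$. Choose $\varrho'\in(2,\varrho)$ and put $\tau_n=n^{1/\varrho'}$. By A.3 and Markov's inequality, $\max_{i,t}|\varepsilon_i(t)|\le\tau_n$ with probability tending to one. Let $\bar\varepsilon_i(t)$ be $\varepsilon_i(t)$ clipped to $[-\tau_n,\tau_n]$ and then centered. It has variance at most $\sigma^2$ and absolute value at most $2\tau_n$. Since $\sum_iw_i=0$, on the event of no clipping we have $Z_j(w)=\sum_iw_i\bar\varepsilon_{i+jN}(t)$.

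We have $|w|_2\le\varsigma(w)$ and $|w|_\infty\le\varsigma(w)/\kappa_n$. Given the predictors, Bernstein's inequality therefore yields
\[
P\Big(\Big|\sum_iw_i\bar\varepsilon_{i+jN}(t)\Big|>x\,\varsigma(w)\Big)\le2\exp\Big(-\frac{x^2}{2\sigma^2+\frac43x\tau_n/\kappa_n}\Big).
\]
Take $x=(1+\eta)\sigma\sqrt{2\log|U|}$. Then $x\tau_n/\kappa_n\to0$ by A.2. There are $m|U||\mathcal Q|=|U|^{1+o(1)}$ triples $(j,u,q)$, so a union bound gives $P(\max_jR_j\le x)\to1$.

By \eqref{Qgrid}, there are $q_n\in\mathcal Q$ with $q_n/(\sigma\sqrt{2\log|U|})\to1$. Since $q_n\to\infty$, \eqref{key} gives $\bar\delta(q_n)/\delta_n\to(1-\eta)^{-1/2}$. By \eqref{len} and \eqref{scaling}, with probability tending to one,
\[
|\SCB(u)|\le2\,(1+o(1))\frac{1+\eta}{\sqrt{1-\eta}}\,\omega_u(\delta_n)\qquad\text{for all }u .
\]
As $\eta$ is arbitrary, (a) follows. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:lower}}

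\emph{Part (a).} Identify targets with time points. Let $(a_t,b_t)$ be $1-\eta$ times a maximizer in \eqref{modulus} for $\delta=\delta_n$, and put
\[
f_t(X)=a_tX^\mu(t)+\int_0^tb_t(s)X^\mu(s)\,ds .
\]
Draw independent $z_t\in\{-1,0,1\}$ with $P(z_t=1)=P(z_t=-1)=1/\log p$. Set $\alpha(t)=z_ta_t$ and $\beta_t=z_tb_t$, and choose $\alpha_0(t)$ such that
\[
Y_i(t)=z_tf_t(X_i)+\varepsilon_i(t).
\]
Then \eqref{bound} holds, and the target at $t$ equals $z_t(1-\eta)\omega_u(\delta_n)$. Define
\[
\mu_t^2=\sigma^{-2}\sum_if_t(X_i)^2,\qquad L_t=\sigma^{-2}\sum_if_t(X_i)Y_i(t).
\]
Call $t$ \emph{good} if $\mu_t^2\le2(1-\eta)\log p$ and $|L_t|\le(\log p)^{3/4}$. Call $t$ \emph{short} if its interval has length less than $2(1-\eta)\omega_u(\delta_n)$.

We have $\E\mu_t^2\le2(1-\eta)^2\log p$ and, by A.1, $\Var(\mu_t^2)\le C_X(\E\mu_t^2)^2/n$. Given the predictors and $z_t=0$, $L_t$ is $N(0,\mu_t^2)$. Chebyshev's inequality therefore shows that $t$ is good with probability $1-o(1)$, uniformly in $t$. By Markov's inequality, at most $\eta p/2$ points fail to be good, with probability tending to one.

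Given the data, the $z_t$ are independent. The likelihood ratio of $z_t=\pm1$ to $z_t=0$ is $\exp(\pm L_t-\mu_t^2/2)$. At a good point, each of the values $\pm1$ thus has posterior probability at least
\[
\frac{\exp(-2|L_t|-\mu_t^2/2)}{\log p}\ge\pi_p:=\frac{p^{-1+\eta}\exp(-2(\log p)^{3/4})}{\log p},
\]
and $p\pi_p\to\infty$. An interval at a short point misses the target for at least one of the two values $z_t=\pm1$. Consequently, under the prior,
\begin{equation}\label{bayes}
P(\text{all targets are covered and more than $\eta p$ points are short})\le o(1)+(1-\pi_p)^{\eta p/2}\to0 .
\end{equation}
The coverage probability is at least $1-\gamma$. So at most $\eta p$ points are short with prior probability at least $1-\gamma-o(1)$, and some value of $(z_t)$ attains this probability. This proves (a). Note that \eqref{bayes} also holds if the intervals use additional randomness independent of $(z_t)$ and the data.

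\emph{Part (b).} Let $\phi_t(y)=(1-|y-t|/h)_+$, where $h\le\sigma^2$ is so small that the supports are disjoint. Put
\[
\alpha(y)=\sum_tz_t\phi_t(y)a_t,\qquad \beta_y=\sum_tz_t\phi_t(y)b_t,\qquad
\varepsilon(y)=\sum_t\phi_t(y)\{\sigma G_t+W_t(y-t)\}.
\]
Here the $G_t$ are standard normal, the $W_t$ are two-sided Brownian motions, and all are independent. The coefficients are continuous and satisfy \eqref{bound}. The error is continuous, and its variance is at most $\sigma^2$ because $(1-x/h)(1+x/\sigma^2)\le1$ for $0\le x\le h$.

Choose the intercept to center $Y$, and let $H_{t,i}(y)=a_tX_i^\mu(y)+\int_0^yb_tX_i^\mu$. The values $Y_i(t)$, $t\in T$, are distributed as in (a). On the support of $\phi_t$,
\[
Y_i(y)=\phi_t(y)\big\{Y_i(t)+W_{t,i}(y-t)+z_t\big(H_{t,i}(y)-H_{t,i}(t)\big)\big\},
\]
and $Y_i$ vanishes outside these supports. The derivative $H_{t,i}'$ is square integrable. By the Cameron--Martin theorem, deleting the last term in braces changes the conditional law given the predictors by a Kullback--Leibler divergence of at most
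\[
\frac12\sum_{i,t}\int_{|y-t|<h}H_{t,i}'(y)^2\,dy .
\]
For fixed $n$, this tends to zero almost surely as $h\to0$. By Pinsker's inequality and dominated convergence, we can choose $h=h_n$ such that the deletion changes the law of the sample by at most $1/n$ in total variation, for all $(z_t)$. After the deletion, the curves are functions of the data in (a) and independent noise. Hence \eqref{bayes} remains valid, and the conclusion follows as before.

\emph{Part (c).} Compare $\vartheta=0$ with the parameter that equals, at $t_u$, a maximizer in \eqref{modulus} for $\delta=x\sigma/\sqrt n$, with centering intercept, and is zero at the other time points. The Kullback--Leibler divergence is at most $x^2/2$, so the total variation distance is at most $x/2$. Under $\vartheta=0$, the interval therefore contains both $0$ and $\omega_u(\delta)$ with probability at least $1-2\gamma-x/2$. \hfill$\square$

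\subsection{Proof of Corollary~\ref{cor} and Remark~\ref{rem:ex}}

Lemma~\ref{lem:compact} with $\beta=0$ gives $\sup_{t\in\mathcal T}\omega_t(\delta)\le\eta M+C\delta$ for every $\eta>0$, with $C$ depending on $\eta$. So $\sup_{t\in\mathcal T}\omega_t(\delta)\to0$ as $\delta\to0$. The first assertion follows from Theorem~\ref{thm:upper}, applied along subsequences on which $|U|$ is bounded or diverges.

Suppose instead that $X^\mu(t)=\int_0^tbX^\mu$ almost surely. Then $b\ne0$ by A.2. With suitable intercepts, the two parameters $(\alpha(t),\beta_t)=\pm M(1,-b)/\|b\|_\HH$ generate the same data. An honest interval contains both values of $\alpha(t)$ with probability at least $1-2\gamma$. This gives $c=2M/\|b\|_\HH$.

For \eqref{spec}, put $h=b\mathbf 1_{[0,t]}$. By Mercer's theorem,
\[
V_t(a,b)=\sum_k\lambda_k\big(a\psi_k(t)+\langle h,\psi_k\rangle\big)^2 .
\]
If $V_t(a,b)\le\delta^2$ and $\|b\|_\HH\le M$, the triangle and Bessel inequalities give
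\[
|a|\Big(\sum_{k\le K}\psi_k(t)^2\Big)^{1/2}\le M+\delta\lambda_K^{-1/2}.
\]
Under the stated spectral conditions, $K\asymp\delta^{-2/\tau}$ yields $\omega_t(\delta)=O(\delta^{1/\tau})$.

For Brownian motion, $V_t(a,b)=\int_0^tG(s)^2\,ds$ with $G(s)=a+\int_s^tb$. The constraints thus bound the $L^2[0,t]$-norms of $G$ and $G'$ by $\delta$ and $M$. Hence
\[
a^2=G(t)^2\le\min_{[0,t]}G^2+2\int_0^t|GG'|\le\delta^2/t+2M\delta .
\]
The function $G(s)=\sqrt{2M\delta}\,e^{-M(t-s)/\delta}$ satisfies both constraints and gives the lower bound. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:wrong}}

The proof of Theorem~\ref{thm:cover} gives conditional coverage $1-\gamma$ for every realization of the predictors that satisfies \eqref{bias}. It therefore suffices to verify \eqref{bias} on $\Omega_n$, defined with $\eta=1/2$, for all large $n$.

By A.2 and \eqref{Qgrid}, both $q$ and $1/q$ are $O(\log n)$ on $\mathcal Q$. So $\bar\delta(q)\to0$ and $\bar\delta(q)/q\to0$, uniformly in $q\in\mathcal Q$. Apply Lemma~\ref{lem:compact}, with $M/2$ in place of $\eta$, to the coefficients $(a_j,b_j)$ from Lemma~\ref{lem:dual}. By \eqref{d1} and \eqref{key}, for all large $n$ and all $u$ and $q$,
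\[
|\langle\beta_t,b_0\rangle_\HH|\le\tfrac12M^2+C\bar\delta(q)\le M^2,\qquad
|\langle\beta_t,b_j\rangle_\HH|\le\tfrac12Mq+C\bar\delta(q)\le Mq\quad(j\ge1).
\]
Now \eqref{d3} gives
\[
|\langle g_0,\beta_t\rangle_\HH|=\frac{\|g_0\|_\HH}{M}\,|\langle\beta_t,b_0\rangle_\HH|\le M\|g_0\|_\HH,\qquad
|\langle g_j,\beta_t\rangle_\HH|=\frac{\varsigma_0(w)}{q}\,|\langle\beta_t,b_j\rangle_\HH|\le M\varsigma(w).
\]
These are the inequalities \eqref{bias}. Since $P(\Omega_n^c)\le e^{-cn}$, the theorem follows. \hfill$\square$

\section*{References}
\begin{description}[font=\normalfont,itemsep=1pt]
\item Armstrong, T. B. and Koles\'ar, M. (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86, 655--683.
\item Armstrong, T. B., Koles\'ar, M. and Kwon, S. (2026). Bias-aware inference in regularized regression models. arXiv:2012.14823, revised version.
\item Barndorff-Nielsen, O. E. and Shephard, N. (2004). Econometric analysis of realized covariation: high frequency based covariance, regression, and correlation in financial economics. \emph{Econometrica} 72, 885--925.
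\item Bolin, D. and Wallin, J. (2024). Spatial confounding under infill asymptotics. arXiv:2403.18961.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item Bronski, J. C. (2003). Small ball constants and tight eigenvalue asymptotics for fractional Brownian motions. \emph{J. Theoret. Probab.} 16, 87--100.
\item Cardot, H., Mas, A. and Sarda, P. (2007). CLT in functional linear regression models. \emph{Probab. Theory Related Fields} 138, 325--361.
\item Datta, A. and Stein, M. L. (2025). Consistent infill estimability of the regression slope between Gaussian random fields under spatial confounding. arXiv:2506.09267.
\item Dette, H. and Tang, J. (2024). Statistical inference for function-on-function linear regression. \emph{Bernoulli} 30, 304--331.
\item Donoho, D. L. (1994a). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22, 238--270.
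\item Donoho, D. L. (1994b). Asymptotic minimax risk for sup-norm loss: solution via optimal recovery. \emph{Probab. Theory Related Fields} 99, 145--170.
\item Guan, L. (2024). A conformal test of linear models via permutation-augmented regressions. \emph{Ann. Statist.} 52; arXiv:2309.05482.
\item Imaizumi, M. and Kato, K. (2019). A simple method to construct confidence bands in functional linear regression. \emph{Statist. Sinica} 29, 2055--2081.
\item Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15, 2869--2909.
\item Kneip, A., Liebl, D. and Otto, S. (2026). Combining concurrent and historical functional linear regression. arXiv:2608.19874.
\item Kneip, A., Po{\ss}, D. and Sarda, P. (2016). Functional linear regression with points of impact. \emph{Ann. Statist.} 44, 1--30.
\item Lei, L. and Bickel, P. J. (2021). An assumption-free exact test for fixed-design linear models with exchangeable errors. \emph{Biometrika} 108, 397--412.
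\item Malfait, N. and Ramsay, J. O. (2003). The historical functional linear model. \emph{Canad. J. Statist.} 31, 115--128.
\item Mendelson, S. (2015). Learning without concentration. \emph{J. ACM} 62, Article 21.
\item Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166, 1175--1194.
\item Shang, Z. and Cheng, G. (2015). Nonparametric inference in generalized functional linear models. \emph{Ann. Statist.} 43, 1742--1773.
\item Westfall, P. H. and Young, S. S. (1993). \emph{Resampling-Based Multiple Testing}. Wiley.
\item Widom, H. (1963). Asymptotic behavior of the eigenvalues of certain integral equations. \emph{Trans. Amer. Math. Soc.} 109, 278--295.
\end{description}

\end{document}
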